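\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gf}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\begin{document}

\begin{center}
{\bf PHONORITON SPECTRUM AND DAMPING\\ TO ALL ORDERS IN THE EXCITON DENSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}
\bigskip

The phonoriton dispersion equation of a coherently pumped semiconductor is derived from the electron-hole Hamiltonian, without bosonization, density expansion or factorization of Coulomb correlations. A conservation law expresses the phonon self-energy through the optical response of the pumped crystal, apart from a carrier-recoil term that vanishes for flat bands or uniform strain. The phonoriton gap is thus fixed by optical quantities at any density, and for a stable lossless state the recoil correction obeys an explicit bound. The spectrum is obtained in closed form for two media, one of them a magnetoexciton gas with its full lowest-Landau-level Coulomb interaction. In these media the gap has a density-independent ceiling, and in a resonant cavity it falls back to zero at half filling.

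\bigskip\noindent
{\bf 1. INTRODUCTION}

A strong polariton wave mixes the scattered polaritons with phonons. The resulting quasiparticle, the phonoriton, has a gap that grows as the square root of the pump density when the excitons are ideal bosons [1,2]. Quang and Khue [3] observed that this picture is inadequate at the densities required. They included the exciton-exciton interaction and the nonbosonic commutators through corrections linear in the density, using a random phase factorization.

Phonoritons have since been studied in Cu$_2$O [4], in monolayers [5] and in microcavities [6]. The theories closest to ours treat a coherent polariton field coupled to phonons in the Bogoliubov approximation. They use bosons with a contact interaction [7--9], to which Ref.~[10] adds the leading saturation term. Saturable molecules with local vibrations have been treated in mean field theory [11]. Each of these approaches fixes an approximate model of the excited medium in advance. None determines the polariton-phonon coupling when Pauli blocking, biexcitons and ionization act together.

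Our aim is to remove this restriction. We obtain a dispersion equation valid at any density, Eqs.~(13) and (17), and an optical formula for the gap with an error bound, Eqs.~(22) and (24). For two soluble media we find the complete spectrum (31), a ceiling for the gap (33), and the gap itself (35). These results also correct the Pauli shift of the resonance given in [3].

The tools have well-known origins. Number conservation relates density and one-particle responses in Bose liquids [12], and the Raman tensor of an unexcited crystal is a finite difference of its susceptibility [13]. The elimination of a few field modes at large volume is described in [14]. The exact states used in Section 4 are those of [15--17], and magnetoexciton polaritons were considered in [18]. To our knowledge, the identity (17), the bound (24) and the all-density phonoriton results of Section 4 are new.

Throughout, $\hbar=1$, and optical frequencies are counted from the pump frequency $\omega_L$.

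\bigskip\noindent
{\bf 2. THE ELECTRON-HOLE HAMILTONIAN}

Let $e_r$ and $h_r$ annihilate an electron and a hole at site $r$ of a crystal of volume $V$, and let $n^e_r$, $n^h_r$ be their occupation numbers. Spin indices are suppressed. Photons and phonons couple respectively to
\[
P_k=V^{-1/2}\sum_r e^{-ikr}h_re_r,\qquad
A_q=V^{-1/2}\sum_r e^{-iqr}(M_en^e_r+M_hn^h_r). \tag{1}
\]
The constants $M_e$, $M_h$ are real, and $M=M_e+M_h$ is the long-wavelength exciton-phonon matrix element. In the rotating frame the Hamiltonian is
\begin{align*}
K={}&K_0+\sum_k\big[\varepsilon_kb^+_kb_k+d\,(b^+_kP_k+P^+_kb_k)\big]\\
&+\sum_{p=\pm q}\big[\Omega c^+_pc_p+(c_p+c^+_{-p})A^+_p\big], \tag{2}\\
K_0={}&\sum_k\big[(E^e_k-\omega_L)e^+_ke_k+E^h_kh^+_kh_k\big]+H_C .
\end{align*}
Here $b_k$ and $c_p$ annihilate photons and phonons, and $\varepsilon_k=\omega^\gamma_k-\omega_L$. The term $H_C$ is any translation-invariant interaction built from the occupation numbers, such as the Coulomb interaction. It may also contain the other phonon modes and their coupling to the carrier densities.

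We retain the photon modes that take part in the scattering: the pump $k_0$, the scattered wave $k_0+q$ and its four-wave-mixing partner $k_0-q$. The pump has photon density $n_\gamma$, so that $b_{k_0}/\sqrt V\to\sqrt{n_\gamma}$ at large volume. The pumped medium is then governed by
\[
K_m=K_0+d\sqrt{Vn_\gamma}\,(P_{k_0}+P^+_{k_0}). \tag{3}
\]
Its density matrix obeys $\dot\varrho={\cal L}\varrho=-i[K_m,\varrho]+{\cal D}\varrho$. The Lindblad term ${\cal D}$ has jump operators $\sqrt\Gamma e_r$ and $\sqrt\Gamma h_r$ with $\Gamma\ge0$, and may also include on-site dephasing.

We assume a homogeneous stationary state, ${\cal L}\varrho=0$, whose connected correlation functions are extensive. This is the usual clustering property away from critical points. The pair density $n$ is arbitrary. The self-energy $s$ of the pump photon is defined by
\[
d\,\langle P_{k_0}\rangle=s\sqrt{Vn_\gamma}, \tag{4}
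\]
and is measured by the complex refractive index seen by the pump.

The Fermi commutation rules give exactly
\[
[A_q,P_k]=-MV^{-1/2}P_{k+q},\qquad [A_q,P^+_k]=MV^{-1/2}P^+_{k-q},
\]
and $[A_q,H_C]=[A_q,A^+_q]=0$. Introduce $A=A_q$, $\alpha=M\sqrt{n_\gamma}$ and
\[
\Psi=d\begin{pmatrix}P_{k_0+q}\\P^+_{k_0-q}\end{pmatrix},\qquad
\eta=\begin{pmatrix}1\\-1\end{pmatrix},\qquad
S=\begin{pmatrix}s&0\\0&s^*\end{pmatrix}.
\]
Then
\begin{gather*}
\langle[\Psi,A^+]\rangle=\alpha S\eta,\qquad
\langle[A,\Psi^+]\rangle=\alpha\eta^TS^*, \tag{5}\\
[A,K_m]=J-\alpha\eta^T\Psi . \tag{6}
\end{gather*}
Equation (6) is the continuity equation. Its current term is
\[
J=V^{-1/2}\sum_k\big[M_e(E^e_{k+q}-E^e_k)e^+_ke_{k+q}
+M_h(E^h_{k+q}-E^h_k)h^+_kh_{k+q}\big].
\]
We shall also need
\begin{align*}
T_q\equiv\langle[J,A^+]\rangle
&=\frac1V\sum_{k,\,i=e,h}M_i^2(E^i_{k+q}+E^i_{k-q}-2E^i_k)\langle n^i_k\rangle\\
&\le nq^2\big(M_e^2/m_e+M_h^2/m_h\big), \tag{7}
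\end{align*}
where $1/m_i$ is the largest curvature of band $i$.

The retarded Green's functions of the medium are
\[
\gf{X}{Y}=-i\int_0^\infty dt\,e^{i\omega t}\,
{\rm Tr}\big(Xe^{{\cal L}t}[Y,\varrho]\big). \tag{8}
\]
The adjoint of ${\cal D}$ maps $A$ to $-\Gamma A$. Moreover, ${\cal D}$ is unchanged when $e_r$ and $h_r$ are multiplied by site-dependent phases. These phases are generated by the occupation numbers, so ${\cal D}[A^+,\varrho]=[A^+,{\cal D}\varrho]$. The Jacobi identity and stationarity then give $i{\cal L}[A^+,\varrho]=[[K_m,A^+],\varrho]$. Integrating (8) by parts, we obtain two exact equations of motion:
\begin{align*}
(\omega+i\Gamma)\gf{A}{Y}&=\langle[A,Y]\rangle+\gf{J-\alpha\eta^T\Psi}{Y}, \tag{9}\\
\omega\,\gf{Y}{A^+}&=\langle[Y,A^+]\rangle+\gf{Y}{J^+-\alpha\Psi^+\eta}. \tag{10}
\end{align*}

We now restore the scattered photons and the phonons, with amplitude damping rates $\kappa$ and $\gamma$. They couple to the medium only through $\Psi$, $A$ and their adjoints. A connected function of $N$ such operators is of order $V^{1-N/2}$, so only two-point functions survive as $V\to\infty$ [14]. This step needs no small density or weak interaction. The amplitudes $\beta=(\langle b_{k_0+q}\rangle,\langle b^+_{k_0-q}\rangle)^T$ and $Q=\langle c_q+c^+_{-q}\rangle$ therefore satisfy
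\begin{align*}
L\beta&=\gf{\Psi}{\Psi^+}\beta+\gf{\Psi}{A^+}Q,\\
\big[(\omega+i\gamma)^2-\Omega^2\big]Q&=2\Omega\big[\gf{A}{\Psi^+}\beta+\gf{A}{A^+}Q\big], \tag{11}
\end{align*}
where $L={\rm diag}(\omega+i\kappa-\varepsilon_+,\,-\omega-i\kappa-\varepsilon_-)$ and $\varepsilon_\pm=\varepsilon_{k_0\pm q}$. Define
\begin{gather*}
G=\big(L-\gf{\Psi}{\Psi^+}\big)^{-1},\\
\gf{X}{Y}_d=\gf{X}{Y}+\gf{X}{\Psi^+}\,G\,\gf{\Psi}{Y}. \tag{12}
\end{gather*}
The matrix $G$ is the photon Green's function of the pumped crystal without the phonons $\pm q$. Its diagonal elements describe pump-probe response, and its off-diagonal elements describe four-wave mixing. Eliminating $\beta$ from (11) gives
\[
(\omega+i\gamma)^2-\Omega^2=2\Omega\,\Pi(\omega),\qquad \Pi=\gf{A}{A^+}_d . \tag{13}
\]

\bigskip\noindent
{\bf 3. SPECTRUM AND DAMPING AT ARBITRARY DENSITY}

Besides $G$, the self-energy $\Pi$ contains the density response and the two Raman vertices of a correlated electron-hole system. We now eliminate all three. Put
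\[
\delta_\pm=\varepsilon_\pm+{\rm Re}\,s,\qquad
w=(L-S)\eta,\qquad \bar w=\eta^T(L-S^*), \tag{14}
\]
so that $\eta^Tw=\bar w\eta=-(\delta_++\delta_-)$. Put also $j=\gf{\Psi}{J^+}$, $\bar\jmath=\gf{J}{\Psi^+}$, $W=\alpha w-j$ and $\bar W=\alpha\bar w-\bar\jmath$.

Take $Y=\Psi$ in (10) and $Y=\Psi^+$ in (9). With (5) and $\gf{\Psi}{\Psi^+}=L-G^{-1}$, we find
\begin{align*}
\omega\gf{\Psi}{A^+}&=\alpha G^{-1}\eta-W,\\
(\omega+i\Gamma)\gf{A}{\Psi^+}&=\alpha\eta^TG^{-1}-\bar W. \tag{15}
\end{align*}
Next take $Y=A^+$ in (9) and apply (10) to the right-hand side:
\[
\omega(\omega+i\Gamma)\gf{A}{A^+}
=T_q+\gf{J}{J^+}-\alpha\bar\jmath\eta-\alpha^2\eta^TG^{-1}\eta+\alpha\eta^TW. \tag{16}
\]
By (15), the remaining part of $\Pi$, multiplied by $\omega(\omega+i\Gamma)$, is
\[
\alpha^2\eta^TG^{-1}\eta-\alpha\eta^TW-\alpha\bar W\eta+\bar WGW .
\]
Its first two terms cancel the last two of (16). Also $-\alpha(\bar W+\bar\jmath)\eta=\alpha^2(\delta_++\delta_-)$. Hence
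\[
\boxed{\;\Pi=\frac{\Phi+{\cal R}}{\omega(\omega+i\Gamma)},\qquad
\Phi(\omega)=M^2n_\gamma\big[\bar w\,G\,w+\delta_++\delta_-\big],\;} \tag{17}
\]
with the recoil term
\[
{\cal R}=T_q+\gf{J}{J^+}_d-\alpha(\bar wGj+\bar\jmath Gw). \tag{18}
\]

Equations (13) and (17) form the phonoriton dispersion equation to all orders in $n$, $H_C$ and $M$. They include every polariton branch and both Stokes and anti-Stokes scattering. Each term of ${\cal R}$ contains $J$. Thus ${\cal R}=0$ for flat bands at any $q$, and for any carrier masses when the strain is uniform ($q=0$). In these cases all Coulomb and Pauli effects enter through the optical quantities $G$ and $s$.

To extract the two phonoriton branches, let $\omega_0$ be a simple zero of $\det G^{-1}$ at which the functions (8) are regular. It is the complex energy of the scattered polariton in the pumped crystal. If $Z$ is the residue of $G$ there, the residue of $\Pi$ is
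\[
\lambda^2=\frac{\bar WZW}{\omega_0(\omega_0+i\Gamma)}
\ \xrightarrow{\ J=0\ }\ \frac{M^2n_\gamma\,\bar wZw}{\omega_0(\omega_0+i\Gamma)} . \tag{19}
\]
Near an isolated anti-Stokes crossing, and to leading order in the phonon coupling, (13) reads $(\omega-\omega_0)(\omega-\Omega+i\gamma)=\lambda^2$. The energies $\omega_{1,2}$ and damping rates $\Gamma_{1,2}$ are
\[
\omega_{1,2}-i\Gamma_{1,2}=\tfrac12(\omega_0+\Omega-i\gamma)
\pm\tfrac12\sqrt{(\omega_0-\Omega+i\gamma)^2+4\lambda^2}. \tag{20}
\]
The Stokes crossing follows from $\Omega\to-\Omega$ and $\lambda^2\to-\lambda^2$.

As a check, take heavy ideal bosons with detuning $D$ and photon coupling $g$, and put $\tilde D=D-i\Gamma/2$. Then $s=-g^2/\tilde D$, $n=g^2n_\gamma/|\tilde D|^2$ and $\gf{\Psi_1}{\Psi_1^+}=g^2/(\omega-\tilde D)$. At the pole,
\[
w_1=\frac{g^2\omega_0}{\tilde D(\omega_0-\tilde D)},\qquad
\bar w_1=\frac{g^2(\omega_0+i\Gamma)}{\tilde D^*(\omega_0-\tilde D)} .
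\]
Therefore $\lambda^2=M^2n\,g^2Z_{11}/(\omega_0-\tilde D)^2$. This is $M^2n$ times the exciton fraction of the scattered polariton, the coupling of [2].

We now turn to the gap and bound the effect of recoil for finite masses. Set $\Gamma=\kappa=\gamma=0$ and omit dephasing. Assume that the pumped state is the ground state of $K_m$ coupled to the two scattered photon modes, and that its static susceptibilities are finite. Then $s$ is real, since the pair number is stationary, and
\[
\bar w=w^T=(\omega-\delta_+,\ \omega+\delta_-).
\]
For a freely propagating pump, $\varepsilon_{k_0}+s=0$, so $\delta_\pm=\omega^\gamma_{k_0\pm q}-\omega^\gamma_{k_0}$ are differences of bare photon energies.

The Lehmann representation of a ground state is
\[
\gf{Y}{Y^+}_d=\int\frac{d\sigma_Y(x)}{\omega-x},\qquad
\frac{d\sigma_Y(x)}{x}\ge0 . \tag{21}
\]
In particular $Z=\xi\xi^+$ for $\omega_0>0$, where $\xi=(\xi_1,\xi_2)^T$ gives the photon amplitudes of the polariton at $k_0+q$ and $k_0-q$. At the pole $\bar\jmath=j^+$. The gap at $\omega_0=\Omega$ is thus $\Delta=2|\lambda|=2|\alpha w^T\xi-\bar\jmath\xi|/\Omega$, and its optical part is
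\[
\Delta_{opt}=\frac{2|M|\sqrt{n_\gamma}}{\Omega}\,
\big|(\Omega-\delta_+)\xi_1+(\Omega+\delta_-)\xi_2\big| . \tag{22}
\]

It remains to bound $\bar\jmath\xi$. At $\omega=0$, Eq.~(15) gives $Gj=\alpha(Gw-\eta)$ and $\bar\jmath G=\alpha(\bar wG-\eta^T)$. Hence $\alpha\bar wGj=\alpha\bar\jmath Gw=\Phi(0)$. Since $\Pi(0)$ is finite, (17) requires $\Phi(0)+{\cal R}(0)=0$, and (18) becomes the sum rule
\[
\int\frac{d\sigma_J(x)}{x}=-\gf{J}{J^+}_d\Big|_{\omega=0}=T_q-\Phi(0). \tag{23}
\]
By (12), the pole at $\Omega$ contributes $|\bar\jmath\xi|^2/\Omega$ to this integral. All other contributions are nonnegative by (21). The triangle inequality now yields
\[
\boxed{\;|\Delta-\Delta_{opt}|\le2\sqrt{\frac{T_q-\Phi(0)}{\Omega}}\;} \tag{24}
\]
at every density and wave vector for which the stated assumptions hold. Together with (7), this bounds the error by the density, the band masses and the optical response at the pump frequency.

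Whenever $\Phi(0)\ge0$, the error is at most $2q\,[n(M_e^2/m_e+M_h^2/m_h)/\Omega]^{1/2}$. The subtraction of $\Phi(0)$ can make it much smaller. For ideal bosons at $k_0=0$, with recoil energy $E_r=q^2/2m_{ex}$ and $\delta_\pm=\delta$,
\[
T_q=2M^2nE_r,\qquad
\Phi(0)=\frac{2M^2n_\gamma\delta\zeta}{\delta+\zeta},\qquad
\zeta=\frac{g^2}{D}-\frac{g^2}{D+E_r}.
\]
The terms linear in $E_r$ cancel in (23), so the error bound is of first order in the recoil energy.

\bigskip\noindent
{\bf 4. DENSITY DEPENDENCE IN TWO SOLUBLE MEDIA}

We now consider two neutral media in their ground states, with ${\cal D}=0$, for which the functions (8) can be found exactly. Let $v$ annihilate a valence electron, let $E_t$ be the exciton energy, and let $n_0$ be the density of available pair states. Put $\nu=n/n_0$, $z=1-2\nu$ and $g=d\sqrt{n_0}$.

{\it (a) A bulk crystal of heavy excitons, with any $k_0$.} The bands are flat, and each site is empty or holds one bound pair, as in [15]. We add the repulsion $(f/V)\sum_{p=0,\pm q}N_pN_{-p}$, where $N_p=\sum_re^{-ipr}n^e_r$ and $f\ge0$. This medium contains both nonlinearities studied in [3]. By the volume counting of Section 2, the repulsion acts as a shift $2fn$ and an instantaneous potential $2f$ on the density wave. The phase $e^{ik_0r}$ is absorbed into $e_r$.

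{\it (b) A quantum well in a strong magnetic field, with $k_0=0$.} Spin-polarized electrons and holes occupy the lowest Landau level of one plane of area $V$. Here $n_0=1/2\pi\ell^2$, where $\ell$ is the magnetic length, and $f=0$. Projection onto this level replaces $e^{-ikr}$ by $F_k\tau(k)$, with $F_k=e^{-k^2\ell^2/4}$. The magnetic translations $\tau(k)$ are unitary, traceless for $k\ne0$, and satisfy $[\tau(k),\tau(p)]=2i\sin(\ell^2k\times p/2)\,\tau(k+p)$. Up to a constant per pair, which is included in $E_t$, the Coulomb energy is
\[
H_C=\frac1{2V}\sum_{k\ne0}\frac{2\pi e^2}{\epsilon_bk}\,\rho^+_k\rho_k,\qquad
\rho_k=F_k\sum_{mm'}\tau(k)_{mm'}(e^+_me_{m'}+v^+_mv_{m'}), \tag{25}
\]
where $\epsilon_b$ is the background dielectric constant. Projected densities do not commute, so for this medium we use only (11)--(13).

In both media each orbital has the Hamiltonian $De^+e+d\sqrt{n_\gamma}(e^+v+v^+e)$, with $D=E_t-\omega_L+2fn$. The rotation
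\[
v=\sqrt{1-\nu}\;l+\sqrt\nu\;u,\qquad e=-\sqrt\nu\;l+\sqrt{1-\nu}\;u \tag{26}
\]
diagonalizes it, with level splitting $R$. In the state $|0\rangle$ with all $l$ orbitals filled,
\[
R=\sqrt{D^2+4d^2n_\gamma},\qquad z=D/R,\qquad s=-g^2/R . \tag{27}
\]

In medium (b) the rotation leaves $\rho_k$ unchanged, and $\rho_k|0\rangle=0$. Since $H_C\ge0$, the state $|0\rangle$ is the exact ground state at every pump strength. This is the hidden symmetry of [16]. Let $a_q=(n_0V)^{-1/2}\sum\tau(q)_{mm'}l^+_mu_{m'}$. Then
\[
\rho^+_k\rho_k\,a^+_q|0\rangle=[\rho^+_k,[\rho_k,a^+_q]]\,|0\rangle
=4F_k^2\sin^2(\ell^2k\times q/2)\,a^+_q|0\rangle .
\]
Summing over $k$ shows that $a^+_q|0\rangle$ is an exact normalized eigenstate, the spin wave of [17]. Its excitation energy is
\[
E_q=R+\sqrt{\frac\pi2}\,\frac{e^2}{\epsilon_b\ell}
\Big[1-e^{-q^2\ell^2/4}I_0(q^2\ell^2/4)\Big]. \tag{28}
\]
For the independent sites of medium (a), the same construction holds with $\tau(q)_{rr'}=\delta_{rr'}e^{-iqr}$, $F_q=1$ and $E_q=R$.

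Now insert (26) into (1). For $q\ne0$ the $l^+l$ and $u^+u$ terms, and their adjoints, annihilate $|0\rangle$. In two-point functions we may therefore substitute exactly
\begin{gather*}
\Psi_1\to g_q[(1-\nu)a_q-\nu a^+_{-q}],\qquad
\Psi_2\to g_q[(1-\nu)a^+_{-q}-\nu a_q],\\
A\to-M_q\sqrt{n(1-\nu)}\,(a_q+a^+_{-q}), \tag{29}
\end{gather*}
where $g_q=gF_q$ and $M_q=MF_q$. The medium thus responds as an oscillator of frequency $E_q$, with amplitudes $x=\langle a_q\rangle$ and $y=\langle a^+_{-q}\rangle$. Put
\[
t_i=\frac{g_q^2}{L_{ii}},\qquad
U=n(1-\nu)\Big[2f+\frac{2\Omega M_q^2}{(\omega+i\gamma)^2-\Omega^2}\Big]. \tag{30}
\]
Eliminating photons and phonons gives
\[
\big[\omega-E_q-U-(1-\nu)^2t_1-\nu^2t_2\big]x=\big[U-\nu(1-\nu)(t_1+t_2)\big]y,
\]
and the same equation with $x\leftrightarrow y$, $t_1\leftrightarrow t_2$ and the explicit $\omega$ replaced by $-\omega$. The solvability condition is
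\begin{multline*}
E_q^2-\omega^2+z\omega(t_1-t_2)+\tfrac12(1+z^2)E_q(t_1+t_2)\\
+z^2t_1t_2+U(2E_q+t_1+t_2)=0 . \tag{31}
\end{multline*}
Its roots give the spectrum and damping of all phonoriton branches, for any filling and any coupling strength at which the pumped state is stable.

Let us compare medium (a) with [3]. At $M=0$ and to first order in $n$, the scattered polariton obeys $\omega-R-2fn=(1-\rho)t_1$, where $\rho=2\nu$ is the Pauli factor of [3]. This confirms the reduced coupling $g\sqrt{1-\rho}$ found there. However, by (27) the exciton level lies at
\[
E_t+\rho\,(E_t-\omega_L)+4fn, \tag{32}
\]
whereas [3] has $E_t-\rho E_t+2fn$. The additional $2fn$ comes from the density grating formed with the pump. The term $-\rho E_t$ cannot arise from (2), which contains $E_t$ only through $E_t-\omega_L$. It results from using $E_ta^+a$ as the free Hamiltonian of a nonbosonic exciton. For CdS, with $E_t=2553$ meV and $\rho=0.01$, it would be a red shift of about 26 meV. Equation (32) gives instead the familiar blue Stark shift [19] for a pump below resonance.

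Next we bound the gap. Let $\kappa=\gamma=0$ and $\delta_\pm>0$. This covers anti-Stokes backscattering of a freely propagating pump, and every $q\neq0$ for such a pump at $k_0=0$. The static energy of a fluctuation is
\[
{\cal E}=E_q(|x|^2+|y|^2)+2fn(1-\nu)|x+y|^2
+\varepsilon_+|\beta_1|^2+\varepsilon_-|\beta_2|^2+2\,{\rm Re}\,\beta^+\langle\Psi\rangle .
\]
By (29), $|\langle\Psi\rangle|^2=\frac12g_q^2(z^2|x+y|^2+|x-y|^2)$. By (27), $\varepsilon_\pm>g^2/R\ge g_q^2/E_q$. Minimizing over $\beta$ shows that ${\cal E}$ is positive definite, so that (21) holds, and that
\[
{\cal E}\ \ge\ \big[\tfrac12E_q(1-z^2)+2fn(1-\nu)\big]|x+y|^2
=\frac{2(E_q+fn_0)}{M_q^2n_0}\,|\langle A\rangle|^2 .
\]
The static susceptibility is $-\Pi(0)=\max|\langle A\rangle|^2/{\cal E}$, and (21) gives $\lambda^2/\Omega\le-\Pi(0)$. For $k_0=0$ the pole at $-\Omega$ contributes equally, which gains a factor of two. Thus
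\[
\Delta^2\le\frac{C\,M_q^2n_0\,\Omega}{E_q+fn_0},\qquad
C=2\ \text{in general},\quad C=1\ \text{for }k_0=0 . \tag{33}
\]

For a freely propagating pump, $g^2=R\varepsilon_{k_0}\le R(\omega^\gamma_{k_0}-E_t+R)$. Hence $E_q\ge R\ge R_0$, where $R_0>0$ solves $R_0(\omega^\gamma_{k_0}-E_t+R_0)=g^2$. This $R_0$ is the distance of the unexcited lower polariton below $E_t$. So (33) gives a ceiling that is independent of the density.

Finally, we compute the gap for $k_0=0$ and $f=0$, where $\varepsilon_\pm=\varepsilon$. Multiplying (31) by $\varepsilon^2-\omega^2$ gives ${\cal F}=2U{\cal N}$, with
\begin{gather*}
{\cal F}=\omega^4-B\omega^2+(\varepsilon E_q-g_q^2)(\varepsilon E_q-z^2g_q^2),\\
B=\varepsilon^2+E_q^2+2zg_q^2,\qquad
{\cal N}=E_q\omega^2-\varepsilon(\varepsilon E_q-g_q^2). \tag{34}
\end{gather*}
Thus $\Pi=2M_q^2n(1-\nu){\cal N}/{\cal F}$. Direct expansion shows that
\[
E_q{\cal F}=(\omega^2-E_q^2){\cal N}
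-g_q^2\big[\omega^2(\varepsilon+2zE_q)+z^2E_q(\varepsilon E_q-g_q^2)\big].
\]
Taking the residue of $\Pi$ at the crossing ${\cal F}(\Omega)=0$, we obtain
\[
\Delta^2=4M_q^2\,n(1-\nu)\,
\frac{g_q^2\big[\Omega^2(\varepsilon+2zE_q)+z^2E_q(\varepsilon E_q-g_q^2)\big]}
{\Omega\,(E_q^2-\Omega^2)(B-2\Omega^2)} . \tag{35}
\]

Consider a freely propagating pump in a resonant cavity, $\omega^\gamma_0=E_t$, with $\Omega<g$ and $q\ell\to0$. Then $E_q=R=g/\sqrt z$ and $0<\nu<1/2$. With $\theta=\Omega/g$ and $\varepsilon=g\sqrt z\,\chi$, the crossing condition reads
\[
(\chi-1)(\chi-z^2)-\theta^2(z\chi^2+2z+1/z)+\theta^4=0 .
\]
This quadratic has a positive leading coefficient and is negative at $\chi=1$, so it has exactly one root $\chi>1$. The root behaves as follows:
\begin{itemize}
\item for $z\to1$, $\chi\to\theta+1/(1-\theta)$;
\item for $\theta\to0$, $\chi-1\simeq\theta^2(3z+1/z)/(1-z^2)$;
\item for $z\to0$, $\chi\simeq\theta/\sqrt z$.
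\end{itemize}
Substitution into (35) gives, respectively,
\[
\frac{\Delta^2}{M^2n_0}\simeq
\begin{cases}
\dfrac{4\nu}{1+(1-\theta)^2}, & \nu\to0,\\[3mm]
\dfrac{4\theta\,(1-2\nu)^{5/2}}{1+3(1-2\nu)^2}, & \theta\to0\ \text{at fixed }\nu,\\[3mm]
\theta^2(1-2\nu)^2, & \nu\to1/2 .
\end{cases} \tag{36}
\]
The first line is the square-root law of [1,2]. The second decreases monotonically with density. For small $\nu$ it approaches $\theta$, so the constant $C=1$ in (33) cannot be lowered. The third shows that the gap closes at half filling, although the photon density $n_\gamma=n(1-\nu)/z$ grows without limit.

\bigskip\noindent
{\bf 5. CONCLUSION}

We have extended the density-dependent phonoriton theory of [3] to all orders in the density and in the carrier interaction. Up to recoil, the polariton-phonon coupling is fixed by the optical response of the pumped crystal. Equations (22) and (24) can therefore be tested without adopting a model of the dense exciton system. In the two soluble media the gap has a ceiling. In a resonant cavity with $f=0$ it vanishes both at low density and at half filling, so there is an optimal pump intensity for observing phonoritons.

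The results have a definite scope. For a general crystal, $G$ must still be measured or calculated. The damping is Markovian, and the bound (24) requires a stable lossless state. The optical term describes deformation-potential coupling. For pure Fr\"ohlich coupling $M=0$, and (24) gives only $\Delta\le2\sqrt{T_q/\Omega}$. Medium (b) describes a real quantum well only while $R$ and the Coulomb energy are small compared with the cyclotron energies, which limits how closely half filling can be approached.

\bigskip\noindent
{\bf REFERENCES}

\begin{enumerate}
\itemsep -.1cm
\item A.L. Ivanov and L.V. Keldysh, Zh. Eksp. Teor. Fiz. {\bf 84}, 404 (1983)
\item B.S. Wang and J.L. Birman, Phys. Rev. B {\bf 42}, 9609 (1990)
\item Nguyen Hong Quang and Nguyen Minh Khue, {\it Density-dependent phonoriton states in highly excited semiconductors}, arXiv:cond-mat/9508046 (1995)
\item L. Hanke, D. Fr\"ohlich, A.L. Ivanov, P.B. Littlewood and H. Stolz, Phys. Rev. Lett. {\bf 83}, 4365 (1999)
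\item S. Latini, U. De Giovannini, E.J. Sie, N. Gedik, H. H\"ubener and A. Rubio, Phys. Rev. Lett. {\bf 126}, 227401 (2021)
\item A.S. Kuznetsov, K. Biermann, A. Reynoso, A. Fainstein and P.V. Santos, arXiv:2210.14331 (2022)
\item D.V. Vishnevsky {\it et al.}, arXiv:1103.2003 (2011)
\item A.V. Yulin, V.K. Kozin, A.V. Nalitov and I.A. Shelykh, arXiv:1909.05226 (2019)
\item N. Carlon Zambon {\it et al.}, Phys. Rev. Lett. {\bf 129}, 093603 (2022)
\item I. Fr\'erot {\it et al.}, arXiv:2304.08677 (2023)
\item J.A. \'Cwik, S. Reja, P.B. Littlewood and J. Keeling, Europhys. Lett. {\bf 105}, 47009 (2014)
\item N.M. Hugenholtz and D. Pines, Phys. Rev. {\bf 116}, 489 (1959); J. Gavoret and P. Nozi\`eres, Ann. Phys. (N.Y.) {\bf 28}, 349 (1964)
\item R. Loudon, Proc. R. Soc. A {\bf 275}, 218 (1963); M. Cardona, in {\it Light Scattering in Solids II}, Springer, Berlin, 1982
\item K. Lenk, J. Li, P. Werner and M. Eckstein, arXiv:2205.05559 (2022)
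\item P.R. Eastham and P.B. Littlewood, Phys. Rev. B {\bf 64}, 235101 (2001)
\item I.V. Lerner and Yu.E. Lozovik, Zh. Eksp. Teor. Fiz. {\bf 80}, 1488 (1981); D. Paquet, T.M. Rice and K. Ueda, Phys. Rev. B {\bf 32}, 5208 (1985); A.H. MacDonald and E.H. Rezayi, Phys. Rev. B {\bf 42}, 3224 (1990)
\item Yu.A. Bychkov, S.V. Iordanskii and G.M. Eliashberg, JETP Lett. {\bf 33}, 143 (1981); C. Kallin and B.I. Halperin, Phys. Rev. B {\bf 30}, 5655 (1984)
\item S.A. Moskalenko {\it et al.}, arXiv:1402.6490 (2014)
\item S. Schmitt-Rink and D.S. Chemla, Phys. Rev. Lett. {\bf 57}, 2752 (1986)
\end{enumerate}
\end{document}
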